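# Unfolding folded Frobenius $P$-categories

Claude

*Autonomous unpublished manuscript*

**Abstract:** Puig answered a question of Linckelmann by proving that the *folder structure* of a *folded Frobenius $P$-category* is induced by a unique *regular central $k^*$-extension*. We give a short proof from Sylow's theorem and the axioms of Frobenius categories. The folder structure determines all the sets of morphisms of the extension at once, and an explicit contraction shows that they carry an essentially unique associative composition. The argument covers the selfcentralizing subgroups, the nilcentralized subgroups and the perfect locality, with any Abelian group in place of $k^*$. We also make explicit a necessary condition which is tacit in the original statement.

## 1. Introduction

**1.1.** Fix a prime $p$ and an algebraically closed field $k$ of characteristic $p$. A block $B$ of a finite group $G$, together with a maximal Brauer pair $(P,e)$, determines a Frobenius $P$-category (or saturated fusion system) $\mathcal F_B$. For $Q\le P$, let $(Q,e_Q)$ be the Brauer pair contained in $(P,e)$. If $Q$ is selfcentralizing, or merely nilcentralized, then $kC_G(Q)e_Q$ has a unique simple quotient. The action of $N_G(Q,e_Q)$ on this quotient yields a central $k^*$-extension $\hat N_G(Q,e_Q)/C_G(Q)$ of the automorphism group of $Q$ in $\mathcal F_B$ [10, 7.4].

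**1.2.** For a small category $\mathfrak C$, write $\mathfrak C(Y,X)$ for the set of morphisms from $X$ to $Y$, and $\mathfrak C(X)$ for the group of automorphisms of $X$. Let $A$ be an Abelian group. A *regular central $A$-extension* of $\mathfrak C$ consists of a category $\hat{\mathfrak C}$ with the same objects, a full functor $x\mapsto\bar x$ to $\mathfrak C$ fixing the objects, and a regular action of $A$ on the set of lifts of each morphism, such that

$$(\lambda y)\cdot x=\lambda(y\cdot x)=y\cdot(\lambda x)\qquad(\lambda\in A).\tag{1.2.1}$$

Lifts of isomorphisms are isomorphisms, so $\hat{\mathfrak C}(X)$ is a central $A$-extension of $\mathfrak C(X)$. An *isomorphism* between two such extensions is an isomorphism of categories which commutes with $A$ and lifts the identity of $\mathfrak C$.

**1.3.** Linckelmann asked in 2002 whether the groups in 1.1, for $Q$ selfcentralizing, are the automorphism groups of a single regular central $k^*$-extension. Park [9] showed that such an extension need not be unique. Puig [11, Theorem 3.7] obtained both existence and uniqueness by prescribing a finer datum, the *folder structure*.

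His proof, the only one we know of, takes place in the perfect locality, whose existence is Chermak's theorem [3]. It adds one isomorphism class of subgroups at a time, with a second induction through the normalizer categories. At each stage the restriction maps and the composition have to be defined and compared case by case.

**1.4.** Here the extension is built in one step. The folder structure prescribes the stabilizer of each morphism under left and right composition with automorphisms, so the sets of morphisms can be written down as unions of coset spaces. We multiply their elements in any equivariant way. The failure of associativity is then a 3-cocycle which is constant on isomorphism classes of chains, and two solutions differ by a 2-cocycle of the same kind (Proposition 3.4). All such cocycles are coboundaries (Theorem 2.9). The perfect locality is not needed to extend the Frobenius category; it is just one more category to which the argument applies.

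**1.5.** The closest earlier work is Linckelmann's cohomological criterion for gluing cohomology classes [8], which already uses the acyclicity of the orbit space of chains. Theorem 2.9 is this acyclicity, and its statement is not new. The orbit space is contractible by Symonds [14] for groups, and by Linckelmann [7] and Libman [6] for Frobenius categories. We give a short direct proof. It combines Quillen's homotopy $Q\le QU$ [12] with the induction on the orders of normalizers used in the Morse-theoretic proofs [2], [13], [4]. Lemma 2.8 is a form of the Sylow theorem for chains found in [6] and [7]. The use of a 3-cocycle as an obstruction to associativity goes back to Eilenberg and Mac Lane [5].

**1.6.** One point in the statement needs care. In a folder structure which comes from an extension, an automorphism of $Q$ acts *by conjugation* on the group attached to $Q$. This condition is not written in the definition [11, 2.4], but the proof in [11] uses it, in the first step of the induction and in formula 3.7.20. It cannot be dropped (see 2.5). We state it explicitly, and prove that it is necessary and sufficient.

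## 2. Folder structures and invariant cochains

**2.1.** Let $P$ be a finite $p$-group and $\mathcal F$ a Frobenius $P$-category. For $U\le N_P(R)$, let $\mathcal F_U(R)$ be the group of automorphisms of $R$ induced by $U$. We use the axioms in the form [1, Definition I.2.2]: *every subgroup of $P$ is $\mathcal F$-isomorphic to a subgroup $Q$ with the following two properties.*

2.1.1. *$\mathcal F_P(Q)$ is a Sylow $p$-subgroup of $\mathcal F(Q)$.*

2.1.2. *If $\varphi\colon R\to Q$ is an $\mathcal F$-isomorphism and $U\le N_P(R)$ satisfies $\varphi\,\mathcal F_U(R)\,\varphi^{-1}\le\mathcal F_P(Q)$, then $\varphi$ extends to an $\mathcal F$-morphism $RU\to P$.*

**2.2.** Call a nonempty set $\mathfrak X$ of subgroups of $P$ *closed* if it is stable under $\mathcal F$-isomorphisms and under passing to overgroups. Let $\mathcal F^{\mathfrak X}$ be the full subcategory of $\mathcal F$ over $\mathfrak X$. The selfcentralizing (centric) subgroups form a closed set, and so do the nilcentralized (quasicentric) ones [1, §§I.3 and III.4]. The corresponding categories are denoted by $\mathcal F^{\rm sc}$ and $\mathcal F^{\rm nc}$.

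The *perfect locality* $\mathcal P^{\rm sc}$, or centric linking system, comes with a full functor $\pi\colon\mathcal P^{\rm sc}\to\mathcal F^{\rm sc}$ fixing the objects. We need only the following part of its definition.

2.2.1. *If $\pi(x)=\pi(x')$, then $x'=xz$ for an automorphism $z$ of the source with $\pi(z)=\mathrm{id}$.*

**2.3.** An *$n$-chain* of a small category $\mathfrak C$ is a functor $\mathfrak q$ from the ordered set $\Delta_n=\{0,\dots,n\}$ to $\mathfrak C$. We also write it as the sequence $(\varphi_1,\dots,\varphi_n)$ of its arrows $\varphi_i\colon\mathfrak q(i-1)\to\mathfrak q(i)$. Thus objects are 0-chains and morphisms are 1-chains.

The chains are the objects of a category $\mathfrak{ch}^*(\mathfrak C)$. A morphism from an $n$-chain $\mathfrak q$ to an $m$-chain $\mathfrak r$ is a pair $(\nu,\delta)$, where $\delta\colon\Delta_m\to\Delta_n$ preserves the order and $\nu\colon\mathfrak q\circ\delta\cong\mathfrak r$ is a natural isomorphism. The group $\mathfrak C(\mathfrak q)$ of natural automorphisms of $\mathfrak q$ is a functor of $\mathfrak q$, where $(\nu,\delta)$ acts by

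$$(a_i)_i\longmapsto(\nu_j\,a_{\delta(j)}\,\nu_j^{-1})_j .\tag{2.3.1}$$

A *folder structure* on $\mathfrak C$, with coefficients in $A$, is a functor $\widehat{\mathfrak{aut}}$ from $\mathfrak{ch}^*(\mathfrak C)$ to groups, together with central extensions

$$1\longrightarrow A\longrightarrow\widehat{\mathfrak{aut}}(\mathfrak q)\longrightarrow\mathfrak C(\mathfrak q)\longrightarrow1\tag{2.3.2}$$

which are natural in $\mathfrak q$, all morphisms acting trivially on $A$. We denote the projection by $u\mapsto\bar u$. An isomorphism of folder structures is a natural isomorphism inducing the identity on $A$ and on each $\mathfrak C(\mathfrak q)$. We call a folder structure *inner* if it satisfies the condition of 1.6:

2.3.3. *For every object $X$ and every $a\in\widehat{\mathfrak{aut}}(X)$, the automorphism $(\bar a,\mathrm{id})$ of the 0-chain $X$ acts on $\widehat{\mathfrak{aut}}(X)$ as conjugation by $a$.*

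A *folded Frobenius $P$-category* is given by $\mathcal F$ and a folder structure on $\mathcal F^{\rm sc}$, or on $\mathcal F^{\rm nc}$, with $A=k^*$.

**2.4.** Let $\hat{\mathfrak C}$ be a regular central $A$-extension of $\mathfrak C$. For a chain $\mathfrak q=(\varphi_1,\dots,\varphi_n)$, choose lifts $x_i$ of the $\varphi_i$ and set

$$\hat{\mathfrak C}(\mathfrak q)=\Big\{(a_0,\dots,a_n)\in\prod_i\hat{\mathfrak C}\big(\mathfrak q(i)\big)\ \Big|\ a_i\cdot x_i=x_i\cdot a_{i-1}\text{ for }1\le i\le n\Big\}.\tag{2.4.1}$$

This group does not depend on the lifts. It is a central extension of $\mathfrak C(\mathfrak q)$ by the diagonal copy of $A$, since a lift of one component of a natural automorphism determines lifts of all the others. Formula 2.3.1, with each $\nu_j$ replaced by any lift, turns $\mathfrak q\mapsto\hat{\mathfrak C}(\mathfrak q)$ into a folder structure. We say that $\hat{\mathfrak C}$ *induces* any folder structure isomorphic to this one. By construction, *every induced folder structure is inner.*

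**2.5.** Condition 2.3.3 is not automatic. Take $p=3$ and let $\mathcal F$ be the Frobenius category of the symmetric group of degree 3. Then $\mathcal F^{\rm sc}$ has one object, with automorphism group $C=\{\pm1\}$, and the functor 2.3.1 is constant with value $C$.

For a morphism $(\nu,\delta)$ with source $\mathfrak q$, the sign $\nu_0\circ\mathfrak q\big(0\to\delta(0)\big)\in C$ is multiplicative, by the naturality of $\nu$. Send every chain to $k^*\times C$. Let the morphisms of sign $1$ act trivially, and those of sign $-1$ by $(\lambda,c)\mapsto(c\lambda,c)$. This folder structure is not inner, because $k^*\times C$ is Abelian. So no extension induces it.

**2.6.** An *invariant $n$-cochain* of $\mathfrak C$ is a function from the $n$-chains to $A$ which is constant on natural isomorphism classes. Let $\partial_i\mathfrak q$ be the chain obtained from $\mathfrak q$ by omitting the vertex $i$. The usual differential

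$$(df)(\mathfrak q)=\prod_i f(\partial_i\mathfrak q)^{(-1)^i}\tag{2.6.1}$$

preserves invariance. We denote the cohomology of the invariant cochains by $H^n_{\rm inv}(\mathfrak C,A)$.

**2.7.** Let $\mathfrak X$ be closed. An *$n$-flag* is a sequence $\sigma=(Q_0\le\dots\le Q_n)$ in $\mathfrak X$, repetitions being allowed, and we set $N_P(\sigma)=\bigcap_iN_P(Q_i)$. Every chain of $\mathcal F^{\mathfrak X}$ is isomorphic to a flag, namely the flag of images in its last term. So the invariant cochains of $\mathcal F^{\mathfrak X}$ are the functions $f$ on flags such that $f(\varphi(\sigma))=f(\sigma)$ whenever $\varphi$ is an $\mathcal F$-morphism whose domain contains the last term of $\sigma$.

**Lemma 2.8.** *Every isomorphism class of flags contains a flag $\sigma$ with the following property. For each flag $\tau$ in the class, with last term $R$, there is an $\mathcal F$-morphism $\varphi\colon R\,N_P(\tau)\to P$ such that $\varphi(\tau)=\sigma$.*

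**Proof:** Choose $\sigma$ in the class so that its last term $Q$ satisfies 2.1.1 and 2.1.2. Let $T$ be a Sylow $p$-subgroup of the stabilizer $\mathcal F(\sigma)\le\mathcal F(Q)$. By 2.1.1, after moving $\sigma$ by an element of $\mathcal F(Q)$, we may assume that $T\le\mathcal F_P(Q)$.

Let $\varphi\colon R\to Q$ be an $\mathcal F$-isomorphism taking $\tau$ to $\sigma$, and put $U=N_P(\tau)$. Then $\varphi\,\mathcal F_U(R)\,\varphi^{-1}$ is a $p$-subgroup of $\mathcal F(\sigma)$. After composing $\varphi$ with an element of $\mathcal F(\sigma)$, we may assume that this subgroup lies in $T$. Now 2.1.2 extends $\varphi$ to $RU$. $\square$

**Theorem 2.9.** *For every closed set $\mathfrak X$ and every $n\ge1$, we have $H^n_{\rm inv}(\mathcal F^{\mathfrak X},A)=0$.*

**Proof:** In this proof we write $A$ additively and extend cochains linearly to formal sums of flags. Thus $df=f\circ\partial$, where $\partial=\sum_i(-1)^i\partial_i$. For a flag $\sigma=(Q_0,\dots,Q_m)$ and a subgroup $U\le N_P(\sigma)$, put

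$$\sigma U=(Q_0U,\dots,Q_mU),\qquad h_U\sigma=\sum_{i=0}^m(-1)^i(Q_0,\dots,Q_i,Q_iU,\dots,Q_mU).\tag{2.9.1}$$

This is the usual prism operator, so for $m\ge1$ we have

$$\partial h_U\sigma+h_U\partial\sigma=\sigma U-\sigma.\tag{2.9.2}$$

Let $f$ be an invariant $n$-cocycle. We may assume that $f(P,\dots,P)=0$. For odd $n$ this follows from $df=0$, and for even $n$ we subtract a constant cochain, which is the coboundary of a constant cochain. So the following statement holds for $w=|P|$.

2.9.3. *$f$ vanishes on $(P,\dots,P)$ and on every flag $\sigma$ with $|N_P(\sigma)|>w$.*

Assuming 2.9.3 for some $1\le w\le|P|$, we find an invariant cochain $g$ such that $f+dg$ satisfies it for $w-1$. This suffices, since for $w=0$ the statement says that the cocycle is zero.

In each isomorphism class of $(n-1)$-flags choose a representative $\rho$ as in Lemma 2.8, and give $g$ the value $f(h_{N_P(\rho)}\rho)$ on that class. We claim that, for every $(n-1)$-flag $\tau$,

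$$g(\tau)=f(h_U\tau)\quad\text{whenever }U\le N_P(\tau)\text{ and }|U|\ge w.\tag{2.9.4}$$

The morphism $\varphi$ of Lemma 2.8 carries $h_U\tau$ to $h_{\varphi(U)}\rho$, so by invariance we may assume that $\tau=\rho$. Put $N=N_P(\rho)$. If $U=N$, the claim is the definition of $g$. If $U<N$, then $N_N(U)$ has order greater than $w$ and normalizes all the flags occurring in $h_U\rho$ and $h_N\rho$. Both sides of 2.9.4 are then zero by 2.9.3.

Now let $\sigma$ be an $n$-flag such that $U=N_P(\sigma)$ has order at least $w$. Applying 2.9.4 to the faces of $\sigma$, and then using 2.9.2 and $df=0$, we get

$$(f+dg)(\sigma)=f(\sigma)+f(h_U\partial\sigma)=f(\sigma U).\tag{2.9.5}$$

It remains to see that $f(\sigma U)=0$. Write $\sigma U=(R_0,\dots,R_n)$, so that $U\le R_0$. If $R_0=P$, then $\sigma U=(P,\dots,P)$. Otherwise, let $R$ be the first term of $R_1,\dots,R_n,P$ which differs from $R_0$. Each $R_i$ equals $R_0$ or contains $R$. Hence $N_R(R_0)$ normalizes $\sigma U$, and $|N_R(R_0)|>|R_0|\ge w$. In both cases 2.9.3 gives $f(\sigma U)=0$. $\square$

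## 3. Regular central extensions induced from folder structures

**3.1.** Let $\widehat{\mathfrak{aut}}$ be an inner folder structure on a small category $\mathfrak C$. To study the extensions inducing it, we may replace $\mathfrak C$ by a skeleton $\mathfrak C_0$.

Indeed, every chain is isomorphic to a chain of $\mathfrak C_0$. So the invariant cochains do not change, and two folder structures which are isomorphic over $\mathfrak C_0$ are isomorphic. An extension of $\mathfrak C_0$ extends to $\mathfrak C$ by pull-back along a retraction $\mathfrak C\to\mathfrak C_0$. Finally, let $\mathfrak f$ be an isomorphism between the restrictions of two extensions. For each object $X$, lift an isomorphism from $X$ to its representative to $t_X$ in the first extension and to $t'_X$ in the second. Then $x\mapsto (t'_Y)^{-1}\,\mathfrak f(t_Y\,x\,t_X^{-1})\,t'_X$, for $x\colon X\to Y$, is an isomorphism of the two extensions.

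Until the end of 3.4, we therefore assume that isomorphic objects of $\mathfrak C$ are equal.

**3.2.** Put $\Gamma_X=\widehat{\mathfrak{aut}}(X)$. For $u\in\widehat{\mathfrak{aut}}(\mathfrak q)$, let $u_i\in\Gamma_{\mathfrak q(i)}$ be the image of $u$ under the morphism $v_i=(\mathrm{id},0\mapsto i)$ from $\mathfrak q$ to its $i$-th vertex. Any morphism $(\nu,\delta)\colon\mathfrak q\to\mathfrak r$ satisfies $v_j\circ(\nu,\delta)=(\nu_j,\mathrm{id})\circ v_{\delta(j)}$. Thus 2.3.3 gives

$$\big(\widehat{\mathfrak{aut}}(\nu,\delta)(u)\big)_j=\hat\nu_j\,u_{\delta(j)}\,\hat\nu_j^{-1},\tag{3.2.1}$$

where $\hat\nu_j\in\Gamma_{\mathfrak r(j)}$ is any lift of $\nu_j$. To a morphism $\varphi\colon X\to Y$ we attach the subgroup

$$D_\varphi=\{(u_1,u_0)\mid u\in\widehat{\mathfrak{aut}}(\varphi)\}\le\Gamma_Y\times\Gamma_X.\tag{3.2.2}$$

The group $\Gamma_Y\times\Gamma_X$ acts on $\mathfrak C(Y,X)$ through $\mathfrak C(Y)\times\mathfrak C(X)$, with $(b,a)$ sending $\varphi$ to $\bar b\varphi\bar a^{-1}$.

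**Lemma 3.3.** *Let $\varphi\colon X\to Y$ and $\psi\colon Y\to W$ be morphisms of $\mathfrak C$.*

3.3.1. *$D_\varphi$ maps onto the stabilizer of $\varphi$ in $\mathfrak C(Y)\times\mathfrak C(X)$, and meets $A\times A$ in the diagonal.*

3.3.2. *$D_{\bar b\varphi\bar a^{-1}}=(b,a)\,D_\varphi\,(b,a)^{-1}$ for all $(b,a)\in\Gamma_Y\times\Gamma_X$.*

3.3.3. *If $(c,b)\in D_\psi$ and $(b,a)\in D_\varphi$, then $(c,a)\in D_{\psi\varphi}$.*

**Proof:** The first statement follows from 2.3.2 for the 1-chain $\varphi$. The second is 3.2.1 for the isomorphism from $\varphi$ to $\bar b\varphi\bar a^{-1}$ with components $\bar a$ and $\bar b$.

For the third, $(\bar a,\bar b,\bar c)$ is an automorphism of the 2-chain $\mathfrak q=(\varphi,\psi)$. Lift it to $u\in\widehat{\mathfrak{aut}}(\mathfrak q)$, and multiply $u$ by an element of $A$ so that $u_1=b$. Applying 3.2.1 to the three faces of $\mathfrak q$ gives $(b,u_0)\in D_\varphi$, $(u_2,b)\in D_\psi$ and $(u_2,u_0)\in D_{\psi\varphi}$. By 3.3.1, the first two relations force $u_0=a$ and $u_2=c$. $\square$

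**Proposition 3.4.** *If $H^3_{\rm inv}(\mathfrak C,A)$ vanishes, then the inner folder structure $\widehat{\mathfrak{aut}}$ is induced by a regular central $A$-extension of $\mathfrak C$. If $H^2_{\rm inv}(\mathfrak C,A)$ also vanishes, this extension is unique up to isomorphism.*

**Proof:** *The morphisms.* Let $\varphi$ run over representatives of the orbits of $\Gamma_Y\times\Gamma_X$ on $\mathfrak C(Y,X)$, and set

$$\hat{\mathfrak C}(Y,X)=\bigsqcup_\varphi\,(\Gamma_Y\times\Gamma_X)/D_\varphi.\tag{3.4.1}$$

We write the action of $(b,a)$ on this set as $x\mapsto bxa^{-1}$. By 3.3.1, sending $(b,a)D_\varphi$ to $\bar b\varphi\bar a^{-1}$ defines an equivariant surjection $x\mapsto\bar x$ onto $\mathfrak C(Y,X)$. Again by 3.3.1, the left and right actions of $A$ agree and are regular on the fibers. By 3.3.2, every $x$ satisfies

$$bx=xa\iff(b,a)\in D_{\bar x}.\tag{3.4.2}$$

*A product.* The group $\Gamma_W\times\Gamma_Y\times\Gamma_X$ acts on $\hat{\mathfrak C}(W,Y)\times\hat{\mathfrak C}(Y,X)$, with $(c,b,a)$ sending $(y,x)$ to $(cyb^{-1},bxa^{-1})$. It also acts on $\hat{\mathfrak C}(W,X)$ through $(c,a)$. For one pair $(y,x)$ in each orbit, choose any lift $y*x$ of $\bar y\bar x$. By 3.4.2 and 3.3.3, the stabilizer of $(y,x)$ fixes $y*x$. So these choices extend to a product $*$ on all pairs, which lifts the composition of $\mathfrak C$ and satisfies

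$$(cyb^{-1})*(bxa^{-1})=c\,(y*x)\,a^{-1}.\tag{3.4.3}$$

In particular, $*$ satisfies 1.2.1.

*Associativity.* For a 3-chain $(\varphi_1,\varphi_2,\varphi_3)$ with lifts $x_1,x_2,x_3$, define $\omega(\varphi_1,\varphi_2,\varphi_3)\in A$ by

$$(x_3*x_2)*x_1=\omega(\varphi_1,\varphi_2,\varphi_3)\;x_3*(x_2*x_1).\tag{3.4.4}$$

By 1.2.1, this element does not depend on the lifts. By 3.4.3, replacing each $x_i$ by $a_ix_ia_{i-1}^{-1}$ transforms both triple products by $(a_3,a_0)$, so $\omega$ is invariant. Comparing the two ways of rebracketing $((x_4*x_3)*x_2)*x_1$ as $x_4*(x_3*(x_2*x_1))$ gives

$$\omega(\varphi_1,\varphi_2,\varphi_4\varphi_3)\,\omega(\varphi_2\varphi_1,\varphi_3,\varphi_4)=\omega(\varphi_2,\varphi_3,\varphi_4)\,\omega(\varphi_1,\varphi_3\varphi_2,\varphi_4)\,\omega(\varphi_1,\varphi_2,\varphi_3),\tag{3.4.5}$$

which says that $\omega$ is a cocycle. By hypothesis, there is an invariant 2-cochain $\beta$ with

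$$\omega(\varphi_1,\varphi_2,\varphi_3)=\frac{\beta(\varphi_2,\varphi_3)\,\beta(\varphi_1,\varphi_3\varphi_2)}{\beta(\varphi_2\varphi_1,\varphi_3)\,\beta(\varphi_1,\varphi_2)}.\tag{3.4.6}$$

Put $y\cdot x=\beta(\bar x,\bar y)^{-1}\,y*x$. This product is associative by 3.4.4 and 3.4.6. It still satisfies 3.4.3, because $\beta$ is invariant.

*Identities.* If $\epsilon$ lifts $\mathrm{id}_X$, then $\epsilon\cdot\epsilon=\lambda\epsilon$ for some $\lambda\in A$, and $\epsilon_X=\lambda^{-1}\epsilon$ is idempotent. For $x\colon X\to Y$ we have $x\cdot\epsilon_X=\mu x$ with $\mu\in A$. Multiplying again by $\epsilon_X$ gives $\mu^2=\mu$, so $\mu=1$. Likewise $\epsilon_Y\cdot x=x$. Thus $\hat{\mathfrak C}$ is a regular central $A$-extension of $\mathfrak C$.

*The induced structure.* By 3.4.3 we have $(b\epsilon_Y)\cdot x=bx$ and $x\cdot(a\epsilon_X)=xa$. Hence $a\mapsto a\epsilon_X$ identifies the central extensions $\Gamma_X$ and $\hat{\mathfrak C}(X)$ of $\mathfrak C(X)$, and the two actions become composition.

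Let $\mathfrak q=(\varphi_1,\dots,\varphi_n)$ and $u\in\widehat{\mathfrak{aut}}(\mathfrak q)$. By 3.2.1 we have $(u_i,u_{i-1})\in D_{\varphi_i}$, so by 3.4.2 the tuple $(u_0,\dots,u_n)$ lies in the group $\hat{\mathfrak C}(\mathfrak q)$ of 2.4.1. The resulting map $\widehat{\mathfrak{aut}}(\mathfrak q)\to\hat{\mathfrak C}(\mathfrak q)$ is a morphism of central $A$-extensions of $\mathfrak C(\mathfrak q)$, hence an isomorphism. It is natural by 3.2.1. This proves existence.

*Uniqueness.* Let $\hat{\mathfrak C}'$ be another extension inducing $\widehat{\mathfrak{aut}}$, through an isomorphism $\theta$ of folder structures. Identify each $\Gamma_X$ with $\hat{\mathfrak C}'(X)$ by $\theta$. Naturality with respect to $v_0$ and $v_1$ gives $\theta_\varphi(u)=(u_0,u_1)$ for every 1-chain $\varphi$. So 3.4.2 holds in $\hat{\mathfrak C}'$ as well.

Choosing a lift in $\hat{\mathfrak C}'$ of each representative in 3.4.1 therefore defines equivariant maps $\mathfrak f\colon\hat{\mathfrak C}(Y,X)\to\hat{\mathfrak C}'(Y,X)$ over $\mathfrak C(Y,X)$. They are bijective, since $A$ acts regularly on the fibers. Define a 2-cochain $\gamma$ by

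$$\mathfrak f(y)\cdot\mathfrak f(x)=\gamma(\bar x,\bar y)\,\mathfrak f(y\cdot x).\tag{3.4.7}$$

It is well defined and invariant because $\mathfrak f$ is equivariant, and it is a cocycle because both compositions are associative. By hypothesis, $\gamma(\varphi,\psi)=\eta(\psi)\,\eta(\psi\varphi)^{-1}\eta(\varphi)$ for some 1-cochain $\eta$. The bijections $x\mapsto\eta(\bar x)^{-1}\mathfrak f(x)$ then preserve composition, and form an isomorphism of extensions $\hat{\mathfrak C}\cong\hat{\mathfrak C}'$. $\square$

**3.5.** We return to a Frobenius $P$-category $\mathcal F$. A folder structure on $\mathcal F^{\rm sc}$ pulls back to the folder structure

$$\mathfrak q\longmapsto\mathcal P^{\rm sc}(\mathfrak q)\times_{\mathcal F^{\rm sc}(\pi\circ\mathfrak q)}\widehat{\mathfrak{aut}}(\pi\circ\mathfrak q)\tag{3.5.1}$$

on $\mathcal P^{\rm sc}$, which is inner if the given one is. An extension of $\mathcal P^{\rm sc}$ is said to induce the given structure when it induces this pull-back. For $A=k^*$, the last assertion below is [11, Theorem 3.7].

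**Theorem 3.6.** *Let $\mathcal F$ be a Frobenius $P$-category and $A$ an Abelian group. Let $\mathfrak C$ be either $\mathcal P^{\rm sc}$ or $\mathcal F^{\mathfrak X}$ for a closed set $\mathfrak X$, for instance $\mathcal F^{\rm sc}$ or $\mathcal F^{\rm nc}$. A folder structure on $\mathfrak C$ is induced by a regular central $A$-extension of $\mathfrak C$ if and only if it is inner, and the extension is then unique up to isomorphism.*

*In particular, every inner folder structure on $\mathcal F^{\rm sc}$ is induced by a regular central $A$-extension of $\mathcal P^{\rm sc}$, which is unique up to isomorphism.*

**Proof:** Necessity was noted in 2.4. By Proposition 3.4, it remains to show that $H^2_{\rm inv}(\mathfrak C,A)$ and $H^3_{\rm inv}(\mathfrak C,A)$ vanish. For $\mathcal F^{\mathfrak X}$ this is Theorem 2.9. For $\mathcal P^{\rm sc}$, it suffices to check that $\pi$ induces a bijection on isomorphism classes of $n$-chains, since $\mathcal P^{\rm sc}$ and $\mathcal F^{\rm sc}$ then have the same complex of invariant cochains.

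Surjectivity holds because $\pi$ is full. For injectivity, let $(x_1,\dots,x_n)$ and $(y_1,\dots,y_n)$ be chains of $\mathcal P^{\rm sc}$, and let $\nu$ be an isomorphism between their images. Choose lifts $t_i$ of the $\nu_i$. They are isomorphisms, since by 2.2.1 every lift of an identity is invertible. The morphisms $t_ix_i$ and $y_it_{i-1}$ have the same image under $\pi$. So for $i=n,\dots,1$ in turn, 2.2.1 lets us change the lift $t_{i-1}$ to get $t_ix_i=y_it_{i-1}$. The two chains are therefore isomorphic. $\square$

**Corollary 3.7.** *Let $B$ be a block of a finite group $G$. With the notation of 1.1, there is a regular central $k^*$-extension $\hat{\mathcal F}^{\rm nc}_B$ of $\mathcal F^{\rm nc}_B$ such that*

$$\hat{\mathcal F}^{\rm nc}_B(Q)\cong\hat N_G(Q,e_Q)/C_G(Q)\tag{3.7.1}$$

*as central $k^*$-extensions, for every nilcentralized subgroup $Q$. Its restriction to $\mathcal F^{\rm sc}_B$ answers Linckelmann's question.*

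**Proof:** As in [11], the input from block theory is [10, Theorem 11.32]. It provides a folder structure on $\mathcal F_B^{\rm nc}$ with value $\hat N_G(Q,e_Q)/C_G(Q)$ at $Q$, in which conjugation by an element of $G$ acts by transport of structure. For an element of $N_G(Q,e_Q)$, this transport is conjugation by any of its lifts to $\hat N_G(Q,e_Q)$. So the structure is inner, and Theorem 3.6 applies. $\square$
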